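\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds for Sidon subsets of random sets at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the order of the largest Sidon subset of a $p$-random subset
of $\{1,\ldots,n\}$. For $2n^{-2/3}\le p\le1$, it is
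$(n\log(n^2p^3))^{1/3}+\sqrt{np}$ with high probability. This closes the
gap left by Kohayakawa, Lee, R\"odl, and Samotij at $p=n^{-1/3+o(1)}$,
where their bounds differ by a factor as large as $\log n/\log\log n$.
The upper bound $O((N\log N)^{1/3}+\sqrt{Np})$ holds in every abelian
group of order $N$. It follows from a structure theorem: a set of size
about $N^{2/3}$ with many large Sidon subsets overlaps substantially with
a member of a fixed family of at most $\exp(N^{1/3})$ small sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Many extremal problems ask how large a set can be while avoiding a given
pattern. One of the oldest concerns \emph{Sidon sets}, in which
$x+y=z+w$ forces $\{x,y\}=\{z,w\}$. Write $F(A)$ for the largest size of a
Sidon subset of $A$. By the work of Singer~\cite{Sin} and of Erd\H os and
Tur\'an~\cite{ET}, the interval $[n]=\{1,\ldots,n\}$ satisfies
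$F([n])=(1+o(1))\sqrt n$.

In a sparse random environment, two constructions compete. Let $[n]_p$
contain each element of $[n]$ independently with probability $p$.
Choosing elements greedily produces an unstructured Sidon set, whose size
has order $(n\log n)^{1/3}$ over a wide range of $p$. Lifting an algebraic
Sidon set from a cyclic group of order about $np$ produces one of order
$\sqrt{np}$. The two sizes agree at
\[
 p_*=n^{-1/3}(\log n)^{2/3}.
\]

Kohayakawa, Lee, R\"odl, and Samotij~\cite{KLRS} found the order of
$F([n]_p)$ for $p\le n^{-1/3-\delta}$, with $\delta>0$ fixed, and for
$p\ge n^{-1/3}(\log n)^{8/3}$. In between, their bounds do not match. This
leaves open whether a third kind of Sidon set beats both constructions
near $p_*$.

We show that none does. Theorem~\ref{thm:main} gives, with high
probability and for every $p$,
\[
 F([n]_p)\le C\bigl((n\log n)^{1/3}+\sqrt{np}\bigr).
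\]
Together with~\cite{KLRS}, this determines $F([n]_p)$ up to a constant
factor at every density (Corollary~\ref{cor:order}). Our constants are
large, and we do not identify a leading constant.

\medskip
\noindent\textit{The proof mechanism.}
The Kleitman--Winston method~\cite{KW} selects about $(n\log n)^{1/3}$
elements of a Sidon set and confines the others to a \emph{container} of
size about $n^{2/3}$. A union bound then pays a factor $n^{\Theta(1)}$ for
each selected element. This payment is the source of the gap. We show
that it need not be made separately for each container, because the
parts of the containers that matter are covered by a much smaller common
family.

To find this family, we call an additive quadruple in a container
\emph{heavy} if one of its pairs has a popular sum or difference, and
\emph{light} otherwise. An entropy argument shows that a container with
many Sidon subsets carries a probability measure with unusually few light
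quadruples (Proposition~\ref{prop:light}). Points in the support of this
measure then have too few representations of the form $y+z-w$. After a
Fourier projection, the deficit can be detected from far fewer than
$n^{1/3}$ sample points. The set where it is detected is small and has a
short description (Proposition~\ref{prop:code}).

If the Sidon set was already confined to a set of size $\Lambda n^{2/3}$,
one round of this argument replaces $\Lambda$ by $\sqrt\Lambda$ and
discards $O((n\log\Lambda)^{1/3})$ elements. The losses form a geometric
series, so the number of rounds does not enter the bound.

\subsection{Notation and definitions}

Throughout, $G$ is an abelian group of sufficiently large order $N$, and
\[
 v=N^{1/3},\qquad \ell=\log N.
\]
The random set $G_p$ is defined in the same way as $[n]_p$. In a Sidon
set, every nonzero element of $G$ has at most one representation as a
difference.

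Inner products, $L^q$ norms, and convolutions on $G$ use the uniform
probability measure. Thus $f*g(x)=N^{-1}\sum_yf(y)g(x-y)$. For a character
$\xi$, put $\widehat f(\xi)=\langle f,\xi\rangle$, so that
$\|f\|_2^2=\sum_\xi|\widehat f(\xi)|^2$. We write
$\widetilde f(x)=f(-x)$. A \emph{density} is a nonnegative function of
mean one, and the \emph{$f$-mass} of a set $Z$ is
$\langle f,\one_Z\rangle$. For a matrix, $\|\cdot\|$ is the operator norm.
The letters $c,C$ denote positive absolute constants whose values may
vary.

\subsection{Related work}

\noindent\emph{Sidon sets and random extremal problems.}
The bounds in~\cite{KLRS} come from counting Sidon sets of a given size,
a refinement of a problem of Cameron and Erd\H os~\cite{CE}. The counting
results were extended to $B_h$-sets in~\cite{DKLRS}. For the analogous
question about even cycles in random graphs, see Kohayakawa, Kreuter, and
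Steger~\cite{KKS} and Morris and Saxton~\cite{MS}. We do not treat these
variants.

\smallskip\noindent\emph{Containers and entropy.}
Graph containers go back to~\cite{KW}. Lemmas~\ref{lem:kw}
and~\ref{lem:count} are forms of the argument used in~\cite{KLRS}.
Hypergraph containers are due to Balogh, Morris, and Samotij~\cite{BMS}
and to Saxton and Thomason~\cite{ST}. We use them to bound additive
energy. Passing to a spread link is a device from work on
sunflowers~\cite{ALWZ,KZ}. Conditioning on some coordinates to make the
others nearly pairwise independent is known as pinning or correlation
rounding~\cite{Mon,RT}. Kozma and Samotij~\cite{KS} used related entropy
arguments for lower tails.

\smallskip\noindent\emph{Short descriptions by sampling.}
Lemma~\ref{lem:sample} is Maurey's empirical method~\cite{Pis}. Sampling
of Fourier expansions was applied to sumsets by Croot, \L aba, and
Sisask~\cite{CLS}. Alon and Pham~\cite{AP} used low-complexity
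approximations of sumsets to reduce union bounds for random Cayley
graphs. The terms light and heavy are borrowed from the
Kahn--Szemer\'edi argument~\cite{FKS}.

\subsection*{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:random}
derives the bounds for random sets from the structure theorem.
Section~\ref{sec:structure} reduces that theorem to two propositions,
which are proved in Sections~\ref{sec:light} and~\ref{sec:code}.

\section{Main results}\label{sec:main}

\subsection{Sidon subsets at every density}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every abelian group $G$
of sufficiently large order $N$ and every $0<p\le1$,
\[
 \Pp\Bigl\{F(G_p)>C\bigl((N\log N)^{1/3}+\sqrt{Np}\bigr)\Bigr\}
 \le\exp(-N^{1/3}/2).
\]
\end{theorem}

\begin{corollary}[Matching bounds in the integers]\label{cor:order}
There are absolute constants $c,C>0$ such that, if
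$2n^{-2/3}\le p=p(n)\le1$, then with probability tending to one
\[
 c\le\frac{F([n]_p)}{(n\log(n^2p^3))^{1/3}+\sqrt{np}}\le C.
\]
\end{corollary}

In the remaining range $n^{-1}\ll p\le2n^{-2/3}$, the order of $F([n]_p)$
is $np$; see~\cite{KLRS}.

\smallskip\noindent\emph{Comparison with \cite{KLRS}.}
Corollary~\ref{cor:order} is new when $p\ge n^{-1/3-o(1)}$ and
$p\ll n^{-1/3}(\log n)^{8/3}$. At $p=p_*$, the bounds of~\cite{KLRS}, which
to our knowledge were the best available, read
\[
 c(n\log n)^{1/3}\le F([n]_p)\le
 C(n\log n)^{1/3}\frac{\log n}{\log\log n}.
\]
The lower bound is therefore the correct one. Moreover, the order
$\sqrt{np}$ holds for all $p\ge p_*$, which extends its range by a factor
$(\log n)^2$. This range is optimal, since the first term in the
corollary dominates below $p_*$.

\subsection{A common family of containers}

The algebraic construction lifts an $m$-element Sidon set through a
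subgroup of order about $N/m^2$. For $m$ close to $v$, it yields a set of
size about $v^2$ with about $v^m$ Sidon $m$-subsets. The next theorem says
that one small family accounts for all sets with comparably many.

\begin{theorem}[Structure theorem]\label{thm:structure}
Put $\eta=10^{-6}$. There is an absolute constant $K\ge1$ with the
following property. For $\ell^3\le Q\le v^\eta$, there is a family
$\mathcal U_Q$ of at most $e^v$ subsets of $G$, each of size at most
$Q^{43500}v^2$, such that the following holds. If $A\subseteq G$ has
$|A|\le Qv^2$ and the integer $m$ satisfies $m^3\ge KN\log Q$, then for
some $Z\in\mathcal U_Q$ the set $A\setminus Z$ has fewer than $(v/Q)^m$
Sidon subsets of size $m$.
\end{theorem}

The family $\mathcal U_Q$ does not depend on $A$. The proof is in
Sections~\ref{sec:structure}--\ref{sec:code}.

\section{Proofs for random sets}\label{sec:random}

We recall the graph container argument, combine it with
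Theorem~\ref{thm:structure} to shrink containers, and then iterate.

\subsection{Graph containers}

\begin{lemma}[Kleitman--Winston containers]\label{lem:kw}
Let $S\subseteq U\subseteq G$, where $S$ is Sidon and $|S|=s\ge1$, and
suppose $|U|s/N\le\lambda$ with $\lambda\ge2$. There are sets
$A(S,T)\subseteq U$ of size at most $2N/s$, determined by $U,S,T$, with the
following property. Every Sidon set $X$ with $S\subseteq X\subseteq U$ has
a subset $T\subseteq X\setminus S$ such that
\[
 |T|\le\frac{2N}{s^2}\log\lambda+1,\qquad
 X\setminus(S\cup T)\subseteq A(S,T).
\]
\end{lemma}
\begin{proof}
Join distinct $x,y\in G$ if $x-y\in S-S$. Then $X\setminus S$ is
independent. By Cauchy--Schwarz, any $A\subseteq G$ has at least
$s^2|A|^2/N$ solutions of $x+a=y+b$ with $x,y\in A$ and $a,b\in S$. Of
these, $s|A|$ have $a=b$. The others correspond bijectively to ordered
adjacent pairs. If $|A|>2N/s$, the average degree in $A$ is therefore at
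least $s^2|A|/(2N)$.

Start from $A=U\setminus S$ and $T=\varnothing$. While $|A|>2N/s$, take a
vertex $x$ of maximum degree in $A$, breaking ties by a fixed order. If
$x\in X$, add it to $T$ and delete it and its neighbors from $A$.
Otherwise delete only $x$. Each addition to $T$ multiplies $|A|$ by at most
$\exp(-s^2/(2N))$, which bounds $|T|$. The whole run can be reconstructed
from $U,S,T$. Let $A(S,T)$ be the final set.
\end{proof}

\begin{lemma}[Counting inside a container]\label{lem:count}
Let $U\subseteq G$, $1\le t\le N$, and $|U|t/N\le\lambda$ with
$\lambda\ge2$. The number $\sigma(t)$ of Sidon $t$-subsets of $U$ satisfies
\[
 \sigma(t)\le(C_0N/t^2)^t\exp(C_0v\log^2\lambda),
\]
where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
If $t\le2v$, then $\sigma(t)\le(e|U|/t)^t\le\lambda^{2v}(eN/t^2)^t$.
Otherwise put $s=\lceil t/2\rceil$, $r=t-s\ge t/3$, and
$q=(8N/t^2)\log\lambda+1$. Lemma~\ref{lem:kw} gives
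\[
 \sigma(t)\le\sigma(s)\sum_{j\le\min\{q,r\}}
 \frac{(\lambda N/t)^j(4N/t)^{r-j}}{j!\,(r-j)!}
 \le\sigma(s)\lambda^q\frac{(5N/t)^r}{r!}
 \le\sigma(s)\lambda^q\Bigl(\frac{15eN}{t^2}\Bigr)^r.
\]
Iterate along $t_i=\lceil2^{-i}t\rceil$ until $t_i\le2v$. The exponents $q$
sum to $O(v\log\lambda)$. Replacing each $t_i^{-2}$ by $t^{-2}$ costs at most
$\prod_i4^{it_i}\le C^t$.
\end{proof}

\subsection{Shrinking the containers}

\begin{lemma}[One round]\label{lem:round}
Let $p\le\ell^4/v$ and $\ell^{8/\eta}\le\Lambda\le v$, and put
$Q=\Lambda^\eta$. Let $\mathcal U$ be a deterministic family of at most
$e^v$ sets, each of size at most $\Lambda v^2$. With probability at least
$1-e^{-v}$, for every $U\in\mathcal U$ and every Sidon set
$X\subseteq U\cap G_p$ there is $Z\in\mathcal U_Q$ with
\[
 |X\setminus Z|\le Cv(\log\Lambda)^{1/3}.
\]
\end{lemma}
\begin{proof}
Put $s=\lceil v(\log\Lambda)^{1/3}\rceil$ and
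$m=\lceil K+40/\eta\rceil s$. We may assume $|X|\ge s$. Apply
Lemma~\ref{lem:kw} with any $s$-subset $S\subseteq X$ and
$\lambda=\Lambda^2$. Then $|T|\le5s$ and $|A(S,T)|\le2v^2$.
Theorem~\ref{thm:structure} assigns to $A(S,T)$ a set
$Z(U,S,T)\in\mathcal U_Q$.

If $|X\setminus Z(U,S,T)|\ge6s+m$, then $G_p$ contains disjoint sets
$S,T,X'$, where $X'$ is a Sidon $m$-subset of $A(S,T)\setminus Z(U,S,T)$.
Since $p|U|\le\Lambda^2v$, for every $k$ we have
\[
 \sum_{j\le k}\binom{|U|}{j}p^j\le\Lambda^{2k}e^v.
\]
Also $pv/Q\le Q^{-1/2}$, because $Q\ge\ell^8$. The expected number of such
configurations $(U,S,T,X')$ is therefore at most
\[
 e^{3v}\Lambda^{12s}Q^{-m/2}\le e^{3v}\Lambda^{-8s}\le e^{-v}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil C_1(\sqrt{Np}+v\ell^{1/3})\rceil$, where $C_1\ge C_0$ is a
constant large enough that $C_0Np/t^2\le e^{-2}$.

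If $p>\ell^4/v$, then $t\ge C_0v\ell^2$. By Lemma~\ref{lem:count} with
$U=G$ and $\lambda=N$, the expected number of Sidon $t$-subsets of $G_p$ is
at most $e^{-t}\le e^{-v}$.

Now let $p\le\ell^4/v$. Put $\Lambda_i=v^{2^{-i}}$, and let $k$ be the first
index with $\Lambda_k<\ell^{8/\eta}$. Define $\mathcal U^{0}=\{G\}$ and
$\mathcal U^{i+1}=\mathcal U_{\Lambda_i^\eta}$ for $i<k$. Since
$43500\eta<1/2$, the members of $\mathcal U^{i}$ have size at most
$\Lambda_iv^2$. Apply Lemma~\ref{lem:round} for each $i<k$, replacing $X$ by
$X\cap Z$ after each round. With probability at least $1-ke^{-v}$, every
Sidon subset of $G_p$ lies in a member of $\mathcal U^{k}$ after the removal
of at most
\[
 Cv\sum_{i\ge0}(2^{-i}\ell)^{1/3}\le Cv\ell^{1/3}
\]
elements.

For members of $\mathcal U^k$, Lemma~\ref{lem:count} applies with
$\lambda=\ell^{O(1)}$. The expected number of Sidon $t$-subsets of $G_p$
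contained in one of them is at most
\[
 \exp\bigl(v+Cv\log^2\ell-2t\bigr)\le e^{-v}.
\]
Thus $F(G_p)\le t+Cv\ell^{1/3}$ outside an event of probability at most
$(k+1)e^{-v}\le e^{-v/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
We use the following result from~\cite[Section~2]{KLRS}: for fixed
$\delta>0$ and $2n^{-2/3}\le p\le n^{-1/3-\delta}$, with probability tending
to one $F([n]_p)$ is within constant factors, depending only on $\delta$,
of $(n\log(n^2p^3))^{1/3}$. With $\delta=1/6$, this covers
$p\le n^{-1/2}$.

For $p\ge n^{-1/2}$, the quantity $\log(n^2p^3)$ has order $\log n$. Sidon
subsets of $[n]$ remain Sidon in $\Z_{2n+1}$, so Theorem~\ref{thm:main}
gives the upper bound. The lower bound $c(n\log n)^{1/3}$ follows from the
case $p=n^{-1/2}$ by monotonicity.

For the other lower bound we use the standard lifting construction. Put
$q=\lfloor np\rfloor$, and take a Sidon set
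$S\subseteq[\lfloor q/2\rfloor]$ with $|S|\ge c\sqrt q$. It is Sidon modulo
$q$. Each residue class has at least $1/(2p)$ elements in $[n]$, so the
classes meet $[n]_p$ independently with probability at least
$1-e^{-1/2}$. With probability tending to one, at least $|S|/3$ classes of
$S$ are met. One element from each gives a Sidon subset of $[n]_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

\subsection{Light and heavy quadruples}

\begin{definition}\label{def:adm}
A pair $(f,\varphi)$ of functions on $G$ is \emph{$L$-admissible} if $f$
is a density, $\varphi$ is even, and
\[
 f\le\varphi\le Lv,\qquad \|\varphi\|_2^2\le Lv,\qquad
 \|\varphi*\varphi\|_2^2\le L,\qquad
 \varphi*\varphi*\varphi\le L\ \text{ on }\operatorname{supp}f.
\]
Put $\psi=\varphi*\varphi$ and $W=v/L^{11}$. A quadruple $(x,x',y,y')$ is
\emph{light} if
\[
 x+y'=x'+y,\qquad \max\{\psi(x-x'),\psi(x-y),\psi(x+y')\}\le W.
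\]
The \emph{light energy} is
\[
 \mathcal E(f,\varphi)=N^{-3}\sum_{(x,x',y,y')\text{ light}}
 f(x)f(x')f(y)f(y').
\]
\end{definition}

The same sum over all solutions equals $\sum_\xi|\widehat f(\xi)|^4\ge1$.
Thus a light energy well below one is a strong constraint. The first
proposition produces this constraint, and the second exploits it.

\begin{proposition}[Many Sidon sets force small light energy]
\label{prop:light}
There is an absolute constant $K\ge1$ with the following property. Let
$\ell^3\le Q\le v^\eta$, $L=Q^{1500}$, and $m^3\ge KN\log Q$. Suppose that
$|A|\le Qv^2$ and that $A$ has at least $(v/Q)^m$ Sidon $m$-subsets. Then
there is an $L$-admissible pair $(f,\varphi)$ with
$\operatorname{supp}f\subseteq A$ and $\mathcal E(f,\varphi)\le1/10$.
\end{proposition}

\begin{proposition}[Small light energy gives a short description]
\label{prop:code}
Let $\ell^2\le L\le v^{1/100}$. There is a family $\mathcal Z_L$ of at most
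$\exp(v/L^5)$ subsets of $G$, including $\varnothing$, each of size at most
$L^{24}v^2$, with the following property. If $(f,\varphi)$ is
$L$-admissible and $\mathcal E(f,\varphi)\le1/10$, then some
$Z\in\mathcal Z_L$ has $f$-mass at least $L^{-3}$.
\end{proposition}

\subsection{Removing the structured part}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $L=Q^{1500}\le v^{1/100}$. Let $\mathcal U_Q$ consist of all unions of
at most $L^5$ members of $\mathcal Z_L$. It has at most $e^v$ members, each
of size at most $L^{29}v^2=Q^{43500}v^2$.

As long as $A$ has at least $(v/Q)^m$ Sidon $m$-subsets, the two
propositions give a density $f\le Lv$ supported on $A$ and a set
$Z\in\mathcal Z_L$ of $f$-mass at least $L^{-3}$. Hence
$|A\cap Z|\ge v^2/L^4$. Replace $A$ by $A\setminus Z$. Since $|A|\le Lv^2$,
the process stops after at most $L^5$ steps.
\end{proof}

\section{Proof of Proposition~\ref{prop:light}}\label{sec:light}

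We reveal part of a random Sidon subset of $A$ and take $f$ from the
conditional law of the next element. An entropy estimate shows that this
law nearly avoids the revealed differences. A matrix inequality then
allows us to replace the revealed elements by unrevealed ones. Note that
$m\ge v$.

\subsection{The bounded energy property}

We use the following case of~\cite[Corollary~3.6]{ST}. There is an absolute
constant $c>0$ with this property. Suppose that a $4$-uniform hypergraph on
$a$ vertices has average degree $d>0$, that $0<\tau<c$, and that every
$j$-set lies in at most $cd\tau^{j-1}$ edges for $j=2,3,4$. Then there is a
family of at most $\exp(c^{-1}a\tau\log(1/\tau))$ vertex sets, each spanning
at most half of the edges, such that every independent set lies in one of
them.

Take as edges the $4$-element sets that can be ordered to solve
$x+y=z+w$. Sidon sets are independent. Suppose that $A'\subseteq A$ has $a$
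elements and spans $E\ge Q^8v^5$ edges. Then $a\ge E^{1/3}\ge v^{5/3}$, so
$\tau=v/(Qa)<c$. The codegrees for $j=2,3,4$ are at most $3a$, $3$, and $1$.
With $d=4E/a$ and $a\le Qv^2$, we get
\[
 \frac{3a}{d\tau}\le Q^{-4},\qquad
 \frac3{d\tau^2}\le\frac1{Q^3v},\qquad
 \frac1{d\tau^3}\le\frac1Q.
\]
The theorem therefore applies to $A'$. After $O(\ell)$ iterations we have
at most $\exp(Cv\ell^2/Q)\le e^m$ containers, each spanning at most $Q^8v^5$
edges.

One of them, $A_1$, contains a family $\mathcal F$ of at least
$(v/(eQ))^m$ Sidon $m$-sets. At most $6|A_1|^2$ ordered solutions have a
repeated entry, and $|\mathcal F|\le(e|A_1|/m)^m$. Hence
\begin{equation}\label{eq:energy}
 \#\{(x,y,z,w)\in A_1^4:x+y=z+w\}\le25Q^8v^5,\qquad
 |A_1|\ge\frac{v^2}{e^2Q}.
\end{equation}

Put $R=Q^{300}$, so that $L=R^5$, and define
\[
 A^\pm=A_1\cup(-A_1),\qquad \varphi=Rv\one_{A^\pm},\qquad
 A_2=\{x\in A_1:\varphi*\varphi*\varphi(x)\le L\}.
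\]
Then $\varphi\le Lv$ and $\|\varphi\|_2^2\le2R^2Qv\le Lv$. Using
$\varphi\le Rv(\one_{A_1}+\one_{-A_1})$, \eqref{eq:energy}, and the triangle
inequality in $\ell^4$ for Fourier coefficients, we obtain
$\|\psi\|_2^2\le400R^4Q^8\le L/100$. Since
$\langle\varphi,\varphi*\varphi*\varphi\rangle=\|\psi\|_2^2$,
\begin{equation}\label{eq:clean}
 \langle\varphi,\one_{A_1\setminus A_2}\rangle\le1/100.
\end{equation}

Let $\Theta$ be the indicator of the light quadruples in
$A_2^2\times A_1^2$. We extend it multilinearly to measures, identifying a
set with its counting measure. It has the symmetry
\begin{equation}\label{eq:sym}
 \Theta(x,x',y,y')=\Theta(x',x,y',y).
\end{equation}
By \eqref{eq:energy}, $\psi(0)=\|\varphi\|_2^2>W$. A light quadruple thus
has $x\ne x'$, $x\ne y$, and $y\ne y'$. In particular, no Sidon set contains
all its entries.

\subsection{Spreadness and conditioning}

Put $\theta=Q^5/v$, and let $\mathcal F(T)$ consist of the members of
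$\mathcal F$ containing $T$. Choose $S_0$ maximal under inclusion subject to
$|\mathcal F(S_0)|\ge\theta^{|S_0|}|\mathcal F|$. With $k=|S_0|$,
\[
 \theta^k\Bigl(\frac v{eQ}\Bigr)^m\le\binom{|A_1|}{m-k}\le e^m(Qv)^{m-k}.
\]
Thus $Q^{6k}\le(eQ)^{2m}\le Q^{3m}$, and $k\le m/2$. Let $X$ be a uniformly
random member of $\mathcal F(S_0)$ with $S_0$ removed. It is a Sidon set of
size $m'\ge m/2$, and maximality gives
\begin{equation}\label{eq:spread}
 \Pp\{T\subseteq X\}\le\theta^{|T|}\qquad(T\subseteq G).
\end{equation}

List $X$ in uniformly random order as $x_1,\ldots,x_{m'}$. Write $H$ for
Shannon entropy, and put
\[
 M=Qv^2\ge|A_1|,\qquad d_j=\log M-H(x_{j+1}\mid x_1,\ldots,x_j)\ge0.
\]
By exchangeability, $d_{j+1}-d_j$ is the mutual information of $x_{j+1}$ and
$x_{j+2}$ given $x_1,\ldots,x_j$. So $d_j$ is nondecreasing. By
\eqref{eq:spread}, each ordered list has probability at most
$(e\theta/m')^{m'}$, whence
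\[
 \sum_{j=0}^{m'-1}d_j\le m'\log(e\theta M/m')\le7m'\log Q.
\]
It follows that $d_j\le14\log Q$ for $j\le m'/2$. We can therefore fix $j$
with
\begin{equation}\label{eq:pin}
 m'/4\le j\le m'/2-1,\qquad d_{j+1}-d_j\le\frac{140\log Q}{m}.
\end{equation}

Put $S=\{x_1,\ldots,x_j\}$ and $S^*=\{x_{j+1},\ldots,x_{2j}\}$. Given
$x_1,\ldots,x_j$, let $\nu$ be the law of $x_{j+1}$ and let $\pi$ be the law of
$(x_{j+1},x_{j+2})$. These laws depend only on $S$. Let $I$ be the relative
entropy of $\pi$ with respect to $\nu\otimes\nu$, so that $\E I=d_{j+1}-d_j$.
For any $h:G^2\to[0,1]$, which may depend on $S$, the variational formula
for relative entropy gives
\[
 -\pi(h)\le I+\log(\nu\otimes\nu)(e^{-h})\le I-\tfrac12(\nu\otimes\nu)(h).
\]
That is,
\begin{equation}\label{eq:decouple}
 (\nu\otimes\nu)(h)\le2\pi(h)+2I.
\end{equation}

Next we discard the large atoms of $\nu$. Let $J=\{x:M\nu(x)>R\}$. Since
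$u\log u\ge-1$,
\[
 \sum_x\nu(x)\log(M\nu(x))\ge\nu(J)\log R-1.
\]
The left side has expectation $d_j$, so $\E\nu(J)\le1/20$. Let $\alpha$ be the
restriction of $\nu$ to $A_2\setminus J$. By \eqref{eq:clean},
\begin{equation}\label{eq:alpha}
 N\alpha\le\varphi/Q,\qquad \E[1-\alpha(G)]\le1/20+1/100.
\end{equation}

\subsection{Comparing the two blocks}

Define a matrix indexed by $A_2$ by
\[
 B(x,x')=\Theta(x,x',S^*,S^*)-\Theta(x,x',S,S).
\]
We bound its operator norm, because it will be tested against a vector
that depends on $S$.

\begin{lemma}\label{lem:matrix}
We have $\E\|B\|\le Cv\sqrt\ell/L^5$.
\end{lemma}
\begin{proof}
\emph{Degrees.} Put $k=\lceil\ell\rceil$. If $\psi(d)\le W$, then
\begin{equation}\label{eq:codeg}
 \theta|A_1\cap(d+A^\pm)|\le\frac{\theta N\psi(d)}{(Rv)^2}\le W.
\end{equation}
Expanding the power and using \eqref{eq:spread} gives
$\E|X\cap(d+A^\pm)|^k\le(W+k)^k$. Let $\Delta_1$ be the maximum of
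$|X\cap(d+A^\pm)|$ over these $d$. Then
$\E\Delta_1\le N^{1/k}(W+k)\le CW$.

For $x\in A_2$, let $\Gamma_x$ be the directed graph of pairs $(y,y')$ with
$\Theta(x,x-y+y',y,y')=1$. It has no loops. By \eqref{eq:codeg} with $d=y-x$
or $d=x+y'$, its outdegrees and indegrees are at most $W/\theta$. Its number
of arcs satisfies
\[
 \theta^2|\Gamma_x|\le
 \frac{\theta^2N^2\,\varphi*\varphi*\varphi(x)}{(Rv)^3}\le Lv.
\]
Expand $|\Gamma_x\cap X^2|^k$ as a sum over $k$ arcs, and classify each arc by
whether it has two, one, or no new endpoints. By \eqref{eq:spread},
\[
 \E|\Gamma_x\cap X^2|^k\le(Lv+4kW+4k^2)^k\le(2Lv)^k.
\]
So $\Delta_2=\max_x|\Gamma_x\cap X^2|$ has $\E\Delta_2\le CLv$.

\smallskip\noindent\emph{Symmetrization.} Put $Y=S\cup S^*$ and
$B_y(x,x')=\Theta(x,x',y,Y)$. Each $B_y$ has row and column sums at most
$\Delta_1$. For columns, use $x+y'=x'+y$. By \eqref{eq:sym},
$\sum_{y\in Y}B_y$ has row and column sums at most $\Delta_2$. Bounding the
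norm of a symmetric nonnegative matrix by its largest row sum gives
\[
 \varsigma^2:=\max\Bigl\{\Bigl\|\sum_{y\in Y}B_yB_y^{\mathsf T}\Bigr\|,
 \Bigl\|\sum_{y\in Y}B_y^{\mathsf T}B_y\Bigr\|\Bigr\}\le\Delta_1\Delta_2.
\]

By bilinearity and \eqref{eq:sym}, $B$ is the symmetric part of
$\sum_{i\le j}(B_{x_{j+i}}-B_{x_i})$. Exchanging $x_i$ and $x_{j+i}$ preserves
$X$, $Y$, and the law of the list. Hence, for independent uniform signs
$\eps_i$,
\[
 \E\|B\|\le2\E\Bigl\|\sum_{i\le j}\eps_iB_{x_i}\Bigr\|.
\]
The matrix Khintchine inequality~\cite[Theorem~4.1.1]{Tro} bounds the
expectation of the last norm over the signs by
$\sqrt{2\varsigma^2\log(2N)}$. By Cauchy--Schwarz,
$\E\|B\|\le C\sqrt{\ell WLv}=Cv\sqrt\ell/L^5$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
First take $h(x,x')=\Theta(x,x',S,S)$ in \eqref{eq:decouple}. Since $X$ is
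Sidon, $h\le1$ and $\pi(h)=0$. Thus $\Theta(\alpha,\alpha,S,S)\le2I$. By
\eqref{eq:alpha}, $\sum_x\alpha(x)^2\le R/v^2$, so
\begin{equation}\label{eq:transfer}
 \Theta(\alpha,\alpha,S^*,S^*)\le2I+R\|B\|/v^2.
\end{equation}

Now put $g(y,y')=\Theta(\alpha,\alpha,y,y')$. The conditional expectation of
the left side of \eqref{eq:transfer} given $S$ is $j(j-1)\pi(g)$. Moreover,
$g(y,y')\le\psi(y-y')/N$, and $g(y,y')=0$ unless $\psi(y-y')\le W$. We may
therefore take $h=Ng/W$ in \eqref{eq:decouple}, which gives
\[
 N\Theta(\alpha,\alpha,\alpha,\alpha)\le2N\pi(g)+2WI.
\]
Combine this with \eqref{eq:transfer}, \eqref{eq:pin}, and
Lemma~\ref{lem:matrix}. Since $j\ge m/8\ge v/8$,
\[
 \E\,N\Theta(\alpha,\alpha,\alpha,\alpha)
 \le C\Bigl(\frac{N\log Q}{m^3}+\frac{R\sqrt\ell}{L^5}
 +\frac{\log Q}{L^{11}}\Bigr)\le\frac1{320},
\]
provided $K$ is a large enough absolute constant.

By Markov's inequality and \eqref{eq:alpha}, some outcome has both
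$\alpha(G)\ge1/2$ and $N\Theta(\alpha,\alpha,\alpha,\alpha)\le1/160$. Put
$f=N\alpha/\alpha(G)$. Then $f\le\varphi$ and $f$ is supported on $A_2$, so
$(f,\varphi)$ is $L$-admissible. Finally,
$\mathcal E(f,\varphi)=N\Theta(\alpha,\alpha,\alpha,\alpha)/\alpha(G)^4\le1/10$.
\end{proof}

\section{Proof of Proposition~\ref{prop:code}}\label{sec:code}

We construct a function that is close to zero on most of $G$ but is at most
$-1/2$ on a set of substantial $f$-mass. We then estimate it from a small
sample and take a level set of the estimate.

\subsection{Discretization}

\begin{lemma}[Empirical approximation]\label{lem:sample}
Let $\chi_1,\ldots,\chi_N$ be functions of modulus one on an $N$-element set,
and let $0<\eps\le b$. There is a family of at most
$\exp(C\ell^2b^2/\eps^2)$ functions that approximates every
$\sum_ic_i\chi_i$ with $\sum_i|c_i|\le b$ to within $\eps$ in the supremum
norm.
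\end{lemma}
\begin{proof}
Such a sum is a convex combination of $0$ and the functions
$2b\omega\chi_i$ with $\omega^4=1$. Average $k=\lceil C\ell b^2/\eps^2\rceil$
independent samples from this combination. By Hoeffding's inequality and a
union bound over the $N$ points, some outcome has error at most $\eps$.
There are at most $(4N+1)^k$ outcomes.
\end{proof}

We use the lemma on $G$, for functions with a bounded sum of absolute
Fourier coefficients, and on the dual group, for Fourier transforms of
functions with bounded $L^1$ norm. The \emph{cost} of an object is the
logarithm of the size of a family that contains it and depends only on $G$
and $L$.

Fix $(f,\varphi)$ as in the proposition. Put $f_1=f_2=f$ and
$f_3=\widetilde f$. Let $\rho_i$ be the convolution of the two functions
$f_j$ with $j\ne i$. Then $\rho_i=f*\widetilde f_i$, so for every real
function $h$,
\begin{equation}\label{eq:adjoint}
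 \langle f,h*f_i\rangle=\langle\rho_i,h\rangle.
\end{equation}
Admissibility gives
\begin{equation}\label{eq:rho}
 0\le\rho_i\le\psi,\qquad |\widehat\rho_i|=|\widehat f|^2,\qquad
 \sum_\xi|\widehat f(\xi)|^2\le Lv,\qquad
 \|\rho_i\|_2^2=\sum_\xi|\widehat f(\xi)|^4\le L.
\end{equation}

\smallskip\noindent\emph{The heavy set.}
We have $\sum_\xi|\widehat\psi(\xi)|\le Lv$. Approximating $\psi$ to within
$W/4$ gives a set $D$ of cost $O(\ell^2L^{24})$ with
$\{\psi>W\}\subseteq D\subseteq\{\psi>W/2\}$. Put $q_i=\rho_i\one_D$. Since
$\|\psi\|_2^2\le L$,
\begin{equation}\label{eq:D}
 |D|/N\le4L/W^2,\qquad \|q_i\|_1\le2L/W.
\end{equation}
A solution of $x+y'=x'+y$ that is not light has one of $x-x'$, $x-y$, $x+y'$
in $D$. These three events carry energy $\langle q_i,\rho_i\rangle$ for
$i=1,2,3$, respectively. Hence
\begin{equation}\label{eq:bonf}
 \sum_\xi|\widehat f(\xi)|^4-\sum_{i=1}^3\langle q_i,\rho_i\rangle
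 \le\mathcal E(f,\varphi)\le\frac1{10}.
\end{equation}

\smallskip\noindent\emph{The frequency set.}
Put $\delta=1/(L^2v)$ and $\gamma=L^3/W=L^{14}/v$. Approximate each
$\widehat q_i$ to within $\delta/2$, and $\widehat f$ to within
$\sqrt\gamma/2$. At cost $O(\ell^2(L^{28}+v/L^{14}))$, this gives a set
$\Omega$ of characters with
\[
 \bigl\{\max_i|\widehat q_i|\ge2\delta,\ |\widehat f|^2\le\gamma\bigr\}
 \subseteq\Omega\subseteq
 \bigl\{\max_i|\widehat q_i|\ge\delta,\ |\widehat f|^2\le4\gamma\bigr\}.
\]
The two outer sets are closed under conjugation, so we may replace $\Omega$
by $\Omega\cap\overline\Omega$. The Fourier projection $P$ onto $\Omega$ then
preserves real functions. The trivial character is not in $\Omega$, because
$4\gamma<1$. By Parseval's identity,
\begin{equation}\label{eq:Omega}
 |\Omega|\le3L/\delta^2=3L^5v^2.
\end{equation}
Outside $\Omega$, either $|\widehat q_i|<2\delta$ or $|\widehat f|^2>\gamma$. So
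\eqref{eq:rho} and \eqref{eq:D} give
\begin{equation}\label{eq:offOmega}
 |\langle q_i,\rho_i-P\rho_i\rangle|
 \le2\delta Lv+\frac{2L}W\cdot\frac L\gamma=\frac4L.
\end{equation}

\smallskip\noindent\emph{The heavy corrections.}
Approximate $P\rho_i$ to within $W/L^2$, take the real part, and restrict it
to $D$. At a further cost $O(\ell^2L^{28})$, we obtain functions $h_i$
supported on $D$ with
\begin{equation}\label{eq:h}
 |h_i-P\rho_i|\le W/L^2\ \text{ on }D,\qquad
 \|h_i\|_2\le2\sqrt L,\qquad \|h_i\|_1\le4L/W.
\end{equation}
The two norm bounds follow from the first bound, \eqref{eq:rho}, and
\eqref{eq:D}.

\subsection{The test function}

Define
\[
 \Phi=P(f_1*f_2*f_3)-\sum_{i=1}^3h_i*f_i.
\]

\begin{lemma}\label{lem:negative}
The set $V=\{\Phi\le-1/2\}$ has $f$-mass at least $1/(784L^2)$.
\end{lemma}
\begin{proof}
By \eqref{eq:adjoint},
\[
 \langle f,\Phi\rangle=\sum_{\xi\in\Omega}|\widehat f(\xi)|^4
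 -\sum_i\langle q_i,h_i\rangle.
\]
The first sum omits the trivial character, which contributes one to
\eqref{eq:bonf}. By \eqref{eq:D}, \eqref{eq:offOmega}, and \eqref{eq:h}, each
$\langle q_i,h_i\rangle$ is within $6/L$ of $\langle q_i,\rho_i\rangle$.
Therefore
\[
 \langle f,\Phi\rangle\le\frac1{10}-1+\frac{18}L\le-\frac34,
\]
and so $\langle f\one_V,\Phi\rangle\le-1/4$.

Let $a$ be the $f$-mass of $V$. Admissibility gives
\[
 \|(f\one_V)*\widetilde f_i\|_2^2
 \le\langle f\one_V,\varphi*\varphi*\varphi\rangle\le La.
\]
Write $\Phi=P\rho_1*f_1-\sum_ih_i*f_i$. By Cauchy--Schwarz,
$|\langle f\one_V,\Phi\rangle|\le7\sqrt L\sqrt{La}$. Hence
$7L\sqrt a\ge1/4$.
\end{proof}

\subsection{Sampling the test function}

Put $s=\lceil v/L^6\rceil$. Independently for $i=1,2,3$, draw $s$ independent
points with density $f_i$. Let $\mu_i$ be the density of their empirical
measure, and define
\[
 \Phi'=P(\mu_1*\mu_2*\mu_3)-\sum_{i=1}^3h_i*\mu_i.
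\]
The corrections $h_i$ reduce the linear part of the sampling error, and the
projection reduces the cubic part.

\begin{lemma}\label{lem:variance}
We have $\E\langle f,(\Phi'-\Phi)^2\rangle\le CL^{-4}$ and
$\E\|\Phi'-\Phi\|_2^2\le CL^{23}/v$.
\end{lemma}
\begin{proof}
For nonempty $J\subseteq\{1,2,3\}$, let $f_J$ and $e_J$ be the convolutions
over $i\in J$ of $f_i$ and of $\mu_i-f_i$, respectively. Then
$\Phi'-\Phi=\sum_JH_J*e_J$, where
\[
 H_{\{i\}}=P\rho_i-h_i,\qquad H_{\{1,2,3\}\setminus\{i\}}=Pf_i,\qquad
 H_{\{1,2,3\}}=\sum_{\xi\in\Omega}\xi.
\]
For fixed $x$, the value $H_J*e_J(x)$ is an average of $s^{|J|}$ terms. Each
term is obtained from $H_J(x-\sum_{i\in J}y_i)$ by centering in each of the
independent sample points $y_i$. Distinct terms are orthogonal, and
centering does not increase the second moment. Thus
\begin{equation}\label{eq:var}
 \E(H_J*e_J(x))^2\le s^{-|J|}\,(H_J^2*f_J)(x).
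\end{equation}

Averaging \eqref{eq:var} against $f$ gives the bound
$s^{-|J|}\langle f*\widetilde f_J,H_J^2\rangle$. For $J=\{i\}$, we have
$f*\widetilde f_J=\rho_i$, which is at most $W$ outside $D$. By \eqref{eq:D}
and \eqref{eq:h}, the bound is at most
\[
 \frac1s\Bigl(WL+\frac{W^2}{L^4}\cdot\frac{2L}W\Bigr)\le\frac2{L^4}.
\]
For $|J|=2$, use $f*\widetilde f_J\le\|\psi\|_2\|\varphi\|_2\le L\sqrt v$. The
bound is at most $L^2v^{3/2}/s^2\le L^{14}/\sqrt v$. For $|J|=3$, use
$f*\widetilde f_J\le\|\psi\|_2^2\le L$ and \eqref{eq:Omega}. The bound is at
most $L|\Omega|/s^3\le3L^{24}/v$. Since $L\le v^{1/100}$, the first estimate
follows.

Averaging \eqref{eq:var} uniformly gives $s^{-|J|}\|H_J\|_2^2$. In the three
cases this is at most $9L^7/v$, $L^{13}/v$, and $3L^{23}/v$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Fix a sample for which both errors in Lemma~\ref{lem:variance} are at most
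three times their bounds, and put $Z=\{\Phi'\le-1/4\}$.

\smallskip\noindent\emph{Mass.} On $V\setminus Z$ we have
$|\Phi'-\Phi|\ge1/4$. By Lemma~\ref{lem:negative} and Chebyshev's inequality,
the $f$-mass of $Z$ is at least $1/(784L^2)-CL^{-4}\ge L^{-3}$.

\smallskip\noindent\emph{Size.} On $Z$, one of the functions $\Phi'-\Phi$,
$P(f_1*f_2*f_3)$, and $\sum_ih_i*f_i$ has absolute value at least $1/12$. The
last two satisfy
\[
 \|P(f_1*f_2*f_3)\|_2^2=\sum_{\xi\in\Omega}|\widehat f(\xi)|^6
 \le4\gamma L=\frac{4L^{15}}v,\qquad
 \Bigl\|\sum_ih_i*f_i\Bigr\|_1\le\frac{12L^{12}}v.
\]
Hence $|Z|/N\le CL^{23}/v$, and $|Z|\le L^{24}v^2$.

\smallskip\noindent\emph{Cost.} The set $Z$ is determined by $\Omega$, the
functions $h_i$, and the $3s$ sample points. Its cost is at most
\[
 3s\ell+C\ell^2\bigl(L^{28}+v/L^{14}\bigr)\le v/L^5-1,
\]
because $\ell^2\le L\le v^{1/100}$. Let $\mathcal Z_L$ consist of $\varnothing$
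and all sets $Z$ that arise in this way.
\end{proof}

\end{document}
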